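\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Homotopy classes of rational proper mappings]{Finiteness of homotopy classes of rational proper mappings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angelo and Lebl proved that, for $n\ge 2$, the rational proper mappings from the unit ball in ${\bf C}^n$ to the unit ball in ${\bf C}^N$ form finitely many homotopy classes. We prove this theorem by rescaling at one boundary point. The proof uses neither a degree estimate nor real algebraic geometry, and it shows that, with their definition of homotopy, there is only one class. A second short argument proves finiteness for a much finer relation, in which the homotopy extends past the sphere. It includes a proof of the degree estimate it needs, based on one orthogonal projection.

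\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32H02, 14P10.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the classification, up to homotopy, of rational proper mappings $f:{\bf B}_n \to {\bf B}_N$, where ${\bf B}_n$ is the unit ball in ${\bf C}^n$. D'Angelo and Lebl began this study in [DL], and it was continued in [DHX]. The main result, [DL, Theorem 3.1], asserts that there are finitely many classes when $n\ge 2$ and $N$ is fixed.

The proof in [DL], the only one we know of, has three parts. It quotes a degree estimate from [DL1], which rests on the work of Meylan [M]. It then applies real algebraic geometry to a set of Hermitian forms. Finally it appeals to a lemma on continuous choices of numerator and denominator, proved by means of coefficient bounds and a weighted sequence space.

Theorem 3.1 below dispenses with all three parts. Magnifying $f$ at a boundary point deforms it to a linear map, and so there is only one class. The proof uses Taylor's formula and the Hopf lemma. A reader who wants only the theorem of [DL], as stated there, needs nothing beyond Definition 2.1 and this proof.

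The homotopies of [DL] and [DHX] need only be continuous on the open ball, and Theorem 3.1 uses this freedom. Some other assertions of [DL], such as the inequivalence of the four maps of Faran, therefore require a stricter definition; see Remark 3.1. One should then ask whether finiteness survives. Theorem 4.1 shows that it does, even if the coefficients must vary continuously and the denominators may not vanish on the closed ball. Here we keep the idea from [DL] of counting the components of a semialgebraic set, but we apply it directly to the coefficients, which takes a few lines. The substance lies in the degree estimate, and we prove it in Proposition 4.1. The last section, which neither finiteness proof uses, recovers the results of [DL] on spherical equivalence for the stricter relation.

Several ideas come from earlier work. The magnification is an instance of Pinchuk's scaling method, and it resembles the Alexander trick in topology. It is applied to proper maps of balls, for a different purpose, in [GWZ]. The computation of the limit is the first step in Huang's normalization [H]. The first degree estimate is due to Forstneri\v{c} [F]; for sharper ones see [M], [DL1], and [HSY]. Like Forstneri\v{c} and Meylan, we differentiate the polarized sphere equation and use Cramer's rule. Our simplification is formula (5), which treats degenerate and nondegenerate maps alike. The form used in Section 5, and its smoothness at the sphere, come from Yuan and Zhang [YZ], who credit Mok and Ng with the use of its potential.

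\section{definitions of homotopy}

Throughout, $1\le n\le N$. We write $\langle\ ,\ \rangle$ and $\|\ \|$ for the Euclidean inner product and norm. The {\it degree} of a rational map $p/q$ in lowest terms is the larger of the degrees of $p$ and $q$. Proper maps $f$ and $g$ are {\it spherically equivalent} when $g=\chi\circ f\circ\phi$ for automorphisms $\chi$ and $\phi$ of the two balls.

Our first definition is [DL, Definition 2.2]. Maps homotopic in this sense are also homotopic in the other two senses considered there.

\begin{definition}
A {\it homotopy through rational maps} is a family of rational proper maps $H_t:{\bf B}_n\to{\bf B}_N$ such that $(z,t)\mapsto H_t(z)$ is continuous on ${\bf B}_n\times[0,1]$.
\end{definition}

\begin{definition}
Such a homotopy is {\it regular} if we can write $H_t=p_t/q_t$, not necessarily in lowest terms, where:
\begin{itemize}
\item $p_t$ and $q_t$ are polynomials of bounded degree, with coefficients continuous in $t$.
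\item No $q_t$ has a zero on the closed ball.
\end{itemize}
\end{definition}

Both notions give equivalence relations. To concatenate regular homotopies $p_t/q_t$ and $P_t/Q_t$ with $p_1/q_1=P_0/Q_0$, use the pairs $(Q_0p_t,Q_0q_t)$ and $(q_1P_t,q_1Q_t)$. A regular homotopy is jointly continuous, together with all its $z$-derivatives, on a fixed neighborhood of the closed ball.

\section{homotopy through rational maps}

\begin{theorem}
Every rational proper map $f:{\bf B}_n\to{\bf B}_N$ is homotopic through rational maps to $z\mapsto z\oplus 0$. In particular, the set of homotopy classes is finite.
\end{theorem}

\begin{proof}
The denominator of $f$ cannot vanish on the whole sphere, so $f$ is holomorphic near some boundary point. The unitary groups are path connected, so we may assume that this point and its image are both $(1,0,\dots,0)$. The Cayley transform $x\mapsto(1-x_1,x_2,\dots,x_n)/(1+x_1)$ is birational, sends this point to $0$, and maps ${\bf B}_n$ biholomorphically onto
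$$ \Omega_n=\{(w,z)\in{\bf C}\times{\bf C}^{n-1}: {\rm Re}\,w>\|z\|^2\}. $$
We may thus regard $f$ as a rational proper map $(g,h):\Omega_n\to\Omega_N$, holomorphic near $0$ and vanishing at $0$. It takes boundary to boundary, so near $0$ there is a smooth function $u$ with
$$ {\rm Re}\,g-\|h\|^2=u\cdot({\rm Re}\,w-\|z\|^2). \eqno(1) $$
The left side is positive and superharmonic on $\Omega_n$. By the Hopf lemma, $\lambda=u(0)$ is positive.

For $0<t\le 1$ put
$$ H_t(w,z)=\left(t^{-2}g(t^2w,tz),\ t^{-1}h(t^2w,tz)\right). \eqno(2) $$
The dilations $(w,z)\mapsto(t^2w,tz)$ are automorphisms of $\Omega_n$ and of $\Omega_N$. Hence each $H_t$ is rational and proper, and $H_1=f$.

By (1), the linear part of $g$ is $\lambda w$. Taylor's formula then shows that, as $t\to 0$, the maps $H_t$ converge uniformly on compact sets to
$$ H_0(w,z)=(\lambda w+Q(z),\,Az), $$
where $Q$ is a holomorphic quadratic form and $A$ is linear. Evaluate (1) at $(t^2w,tz)$, divide by $t^2$, and let $t\to 0$. The result is
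$$ {\rm Re}\,Q(z)=\|Az\|^2-\lambda\|z\|^2. $$
Replacing $z$ by $iz$ changes the sign of the left side and preserves the right side, so both sides vanish. Therefore
$$ H_0(w,z)=\big(\lambda w,\ \sqrt\lambda\,U(z\oplus 0)\big) $$
for a unitary $U$. Every map of this form is proper. Move $\lambda$ to $1$ and $U$ to the identity, and return to the balls.
\end{proof}

\begin{remark}
For $t>0$ the maps (2) are spherically equivalent to $f$, whereas $H_0$ has degree one. Thus Theorem 3.2 and Corollaries 3.1 and 3.2 of [DL], and the uniqueness in Proposition 2.1 there, fail if homotopy is understood as in Definition 2.1. All four hold for regular homotopies. The last follows from the argument principle, as in [DL], and we prove the others in Section 5.
\end{remark}

Continuity on the closed ball would not be enough to separate the maps of Faran.

\begin{example}
Define $H_t:{\bf B}_2\to{\bf B}_3$ by $H_t(z,w)=z\oplus w\,\phi_t(z,w)$, where
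$$ \phi_t(z,w)=\left(\frac{z+t}{1+tz},\ \frac{\sqrt{1-t^2}\,w}{1+tz}\right). $$
For $t<1$ the map $\phi_t$ is an automorphism, and hence $H_t$ is proper. The endpoints are $H_0=(z,zw,w^2)$ and $H_1=(z,w,0)$. As $t\to1$, the bounded maps $\phi_t$ tend to $(1,0)$ uniformly outside each neighborhood of $(-1,0)$. The factor $w$ vanishes at that point, so $H_t\to H_1$ uniformly on the closed ball.
\end{example}

\section{regular homotopy}

This section is independent of the previous one. We use two standard results, both of which are also used in [DL].

\begin{itemize}
\item If $p/q$ is a proper map between balls, in lowest terms, then $q$ has no zero on the closed ball (Cima and Suffridge [CS]).
\item A subset of ${\bf R}^m$ defined by finitely many polynomial equations and inequalities, with quantifiers over real variables allowed, is semialgebraic and has finitely many path components [BCR, Chapter 2].
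\end{itemize}

We also recall polarization. If $f=p/q$ is proper, then the polynomial $\|p\|^2-|q|^2$ vanishes on the sphere, and so it is divisible by $\|z\|^2-1$. Treating $z$ and $\overline z$ as independent variables, we obtain, away from the zeros of $q$,
$$ \langle x,z\rangle=1\ \Longrightarrow\ \langle f(x),f(z)\rangle=1. \eqno(3) $$

The idea of the next proof is that the values of $f$ along a circle in the sphere can be computed from at most $N$ derivatives at one point outside the ball.

\begin{proposition}
For $n\ge2$, a rational proper map $f:{\bf B}_n\to{\bf B}_N$ has degree at most $2N^2$.
\end{proposition}

\begin{proof}
Write $f=p/q$ in lowest terms. For $q(w)\ne0$ and $z\in{\bf C}^n$, expand $f$ along the line from $w$ to $z$:
$$ \gamma(s)=f(w+s(z-w))=f(w)+\sum_{j\ge1}v_j(w,z)\,s^j. \eqno(4) $$
The vector $v_j$ is a homogeneous polynomial of degree $j$ in $z-w$, with coefficients holomorphic in $w$. Let $k$ be the largest integer such that $v_1,\dots,v_k$ are linearly independent at some pair $(w,z)$; thus $1\le k\le N$. These pairs form a dense open set $G$. Let $M=M(w,z)$ be the matrix with columns $v_1,\dots,v_k$.

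We claim that, if $(w,z)\in G$ and $\|z\|^2=\langle w,z\rangle=1$, then
$$ f(z)=f(w)-M(M^*M)^{-1}M^*f(w). \eqno(5) $$
For $s$ near $0$, the vectors $\gamma'(s),\dots,\gamma^{(k)}(s)$ are independent. By the maximality of $k$, applied at the base points $w+s(z-w)$, the vector $\gamma^{(k+1)}(s)$ is a combination of them, necessarily with holomorphic coefficients. If a linear functional $L$ annihilates $v_1,\dots,v_k$, then $L\gamma'$ solves a linear differential equation of order $k$ with zero initial data, and so the rational function $L\gamma$ is constant. It follows that $f(z)=f(w)+Mc$ for some $c\in{\bf C}^k$. On the other hand, (3) gives $\langle\gamma(s),f(z)\rangle\equiv1$, and hence $M^*f(z)=0$. Solving for $c$ proves (5).

Next we choose a line on which to use (5). Let $\ell$ be a complex line that meets the ball and misses $0$. Let $a$ be its point nearest to $0$, and put $w=a/\|a\|^2$. Then $\langle w,z\rangle=1$ for all $z\in\ell$. Call $\ell$ {\it good} if $(w,z)\in G$ for some $z\in\ell$. This condition on $\ell$ is open.

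Good lines exist. Indeed, take $(w,z)\in G$ with $\|w\|>1$ and $\langle z-w,w\rangle\ne0$. Multiplying $z-w$ by a nonzero scalar keeps the pair in $G$, so we may assume that $\langle z,w\rangle=1$. Since $n\ge2$, the hyperplane $\langle\,\cdot\,,w\rangle=1$ contains a line through $z$ and $w/\|w\|^2$, and this line is good.

The common zeros of $p$ and $q$, homogenized to the degree of $f$, have codimension at least two in projective space, so a generic line misses them. We can therefore fix a good line on which the restriction of $f$ has the same degree as $f$. Parametrize it by $z=a+\zeta b$, where $\|b\|^2=1-\|a\|^2$.

Now $w$ is fixed, the entries of $M$ are polynomials in $\zeta$ of degree at most $k$, and $M$ has rank $k$ for all but finitely many $\zeta$. Thus (5) holds at all but finitely many points of the circle $|\zeta|=1$. We may replace $M^*$ in (5) by $\zeta^kM^*$, whose entries on the circle are also polynomials of degree at most $k$. Cramer's rule then writes $f(a+\zeta b)$, on the circle and hence identically, with a numerator and a common denominator of degree at most $2k^2$.
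\end{proof}

\begin{theorem}
For $n\ge2$, the rational proper maps ${\bf B}_n\to{\bf B}_N$ form finitely many classes under regular homotopy.
\end{theorem}

\begin{proof}
Consider the set of polynomial maps $(p,q):{\bf C}^n\to{\bf C}^N\times{\bf C}$ of degree at most $2N^2$ such that
$$ \|p(z)\|^2<|q(z)|^2\ \text{ if }\|z\|^2<1,\qquad \|p(z)\|^2=|q(z)|^2>0\ \text{ if }\|z\|^2=1. $$
Each such pair defines a proper map $p/q$. By Proposition 4.1 and [CS], every rational proper map arises in this way. The set is semialgebraic in the real and imaginary parts of the coefficients, so it has finitely many path components. A path in it is a regular homotopy.
\end{proof}

When $n=1$, the same argument, applied to each degree in turn, gives at most countably many classes.

\begin{remark}
A closer count in (5) recovers Meylan's bound $N(N-1)/2$. First, $k\le N-1$ because $M^*f(z)=0$. Put $m=k(k+1)/2$, and multiply the $j$-th row of $M^*$ by $\zeta^j$ instead of $\zeta^k$. The numerator and denominator then have degree at most $2m$. On the circle the denominator is $\zeta^m$ times the real function $\det(M^*M)$. By reflection, it has at least $m$ zeros in the closed disk. They all cancel, because $f(a+\zeta b)$ is bounded there. Hence the degree is at most $m$.
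\end{remark}

\section{regular homotopy and spherical equivalence}

We finish with the regular versions of [DL, Theorem 3.2] and its corollaries. They show that there can be more than one class in Theorem 4.1.

\begin{theorem}
Let $H_t$ be a regular homotopy, and let $f$ be one of its members. The set of $t$ for which $H_t$ is spherically equivalent to $f$ is closed.
\end{theorem}

\begin{proof}
Let $\omega_n=-i\partial\overline\partial\log(1-\|z\|^2)$ be the invariant metric on ${\bf B}_n$. For a proper map $g$, let $e_g$ be the pointwise norm, in this metric, of the form
$$ \omega_n-g^*\omega_N=i\partial\overline\partial\log\frac{1-\|g\|^2}{1-\|z\|^2}. \eqno(6) $$
Then $e_{\chi\circ g\circ\phi}=e_g\circ\phi$ for automorphisms $\chi$ and $\phi$.

For $g=H_t$, the quotient in (6) equals $r_t/|q_t|^2$, where $r_t$ is a polynomial in $z,\overline z$ of bounded degree with coefficients continuous in $t$. By the Hopf lemma it is positive on the closed ball. Hence the coefficients of (6) are bounded uniformly in $z$ and $t$. The matrix of $\omega_n$ is at least $(1-\|z\|^2)^{-1}I$, and so, with $C$ independent of $t$,
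$$ e_{H_t}(z)\le C(1-\|z\|^2). \eqno(7) $$

Suppose that $t_j\to t$ and $H_{t_j}=\chi_j\circ f\circ\phi_j$. Assume first that $e_f(a)>0$ for some $a$. By (7), the points $\phi_j^{-1}(a)$ stay in a compact subset of ${\bf B}_n$. The points $\chi_j(f(a))=H_{t_j}(\phi_j^{-1}(a))$ then stay in a compact subset of ${\bf B}_N$. Thus, along a subsequence, $\phi_j$ and $\chi_j$ converge to automorphisms $\phi$ and $\chi$, and $H_t=\chi\circ f\circ\phi$.

If instead $e_f\equiv0$, then $e_{H_t}\equiv0$ by continuity. It suffices to show that each $g$ with $e_g\equiv0$ is spherically equivalent to $z\oplus0$. We may assume that $g(0)=0$. The logarithm in (6) is then pluriharmonic, and its Taylor series has no purely holomorphic or antiholomorphic terms. It therefore vanishes. Thus $\|g(z)\|^2=\|z\|^2$, and comparing coefficients shows that $g$ is a linear isometry.
\end{proof}

\begin{corollary}
A regular homotopy meets either one spherical equivalence class or uncountably many. There are exactly four regular homotopy classes of rational proper maps ${\bf B}_2\to{\bf B}_3$.
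\end{corollary}

\begin{proof}
We argue as in [DL]. By a theorem of Sierpi\'nski, a partition of $[0,1]$ into at least two nonempty closed sets is uncountable. This gives the first statement. By [Fa], the rational proper maps ${\bf B}_2\to{\bf B}_3$ form exactly four spherical equivalence classes, so no regular homotopy joins two of them. Spherically equivalent maps are regularly homotopic because the automorphism groups are path connected.
\end{proof}

\section{bibliography}

[BCR] J. Bochnak, M. Coste, and M.-F. Roy, Real Algebraic Geometry, Springer, Berlin, 1998.

\medskip

[CS] J. A. Cima and T. J. Suffridge, Boundary behavior of rational proper maps, {\it Duke Math. J.} 60 (1990), 135-138.

\medskip

[DHX] J. P. D'Angelo, Z. Huo, and M. Xiao, Proper holomorphic maps from the unit disk to some unit ball, {\it Proc. Amer. Math. Soc.} 145 (2017), 2649-2660.

\medskip

[DL] J. P. D'Angelo and J. Lebl, Homotopy equivalence for proper holomorphic mappings, {\it Adv. Math.} 286 (2016), 160-180. Our references to its definitions and statements are to arXiv:1408.1104.

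\medskip

[DL1] J. P. D'Angelo and J. Lebl, On the complexity of proper holomorphic mappings between balls, {\it Complex Var. Elliptic Equ.} 54 (2009), 187-204.

\medskip

[Fa] J. J. Faran, Maps from the two-ball to the three-ball, {\it Invent. Math.} 68 (1982), 441-475.

\medskip

[F] F. Forstneri\v{c}, Extending proper holomorphic mappings of positive codimension, {\it Invent. Math.} 95 (1989), 31-62.

\medskip

[GWZ] E. Gevorgyan, H. Wang, and A. Zimmer, A rigidity result for proper holomorphic maps between balls, {\it Proc. Amer. Math. Soc.} 152 (2024).

\medskip

[HSY] T. Hu, M. Shi, and P. Yuan, Sharp degree bound for rational proper maps from ${\bf B}^2$ to ${\bf B}^4$, arXiv:2609.15698.

\medskip

[H] X. Huang, On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, {\it J. Differential Geom.} 51 (1999), 13-33.

\medskip

[M] F. Meylan, Degree of a holomorphic map between unit balls from ${\bf C}^2$ to ${\bf C}^n$, {\it Proc. Amer. Math. Soc.} 134 (2006), 1023-1030.

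\medskip

[YZ] Y. Yuan and Y. Zhang, Rigidity for local holomorphic isometric embeddings from ${\bf B}^n$ into ${\bf B}^{N_1}\times\cdots\times{\bf B}^{N_m}$ up to conformal factors, {\it J. Differential Geom.} 90 (2012), 329-349.

\end{document}
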